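\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\iso}{\cong}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proP}[2][p]{\widehat{#2}_{(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Pro-$p$ rigidity of RAAGs and RACGs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kropholler and Wilkes that the defining graph of a RAAG is determined by the pro-$p$ completion, for every prime $p$, and that of a RACG by the pro-2 completion. The proof counts homomorphisms to an explicit finite $p$-group, and uses only linear algebra and the orbits of a cyclic group of prime order.
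\end{abstract}

Right-angled Artin groups (RAAGs) and right-angled Coxeter groups (RACGs) can be told apart by their finite quotients. Kropholler and Wilkes \cite{KW16} showed that for RAAGs the $p$-group quotients suffice, for any one prime $p$, and that for RACGs the 2-group quotients suffice. Their theorem is an ingredient in Liu's recent proof that RAAGs are profinitely rigid among all Artin groups \cite{Liu26}. In this note we deduce it from a single congruence, which relates a count of group homomorphisms to a count of maps between graphs.

We begin by fixing notation. All graphs are finite and simplicial.

\begin{defn}
The \emph{right-angled Artin group} and the \emph{right-angled Coxeter group} of a graph $\Gamma$ are
\begin{align*}
A(\Gamma)&=\big\langle V(\Gamma)\ \big|\ vw=wv\text{ for }\{v,w\}\in E(\Gamma)\big\rangle,\\
C(\Gamma)&=\big\langle V(\Gamma)\ \big|\ vw=wv\text{ for }\{v,w\}\in E(\Gamma),\ v^2=1\text{ for }v\in V(\Gamma)\big\rangle.
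\end{align*}
\end{defn}

\begin{defn}
For a prime $p$, the \emph{pro-$p$ completion} of a group $G$ is the topological group $\proP{G}=\varprojlim G/K$, with $K$ running over the normal subgroups of $p$-power index.
\end{defn}

A homomorphism from $G$ to a finite $p$-group extends uniquely to a continuous homomorphism on $\proP{G}$, and the extension has the same image. So an isomorphism\footnote{We take isomorphisms of completions to be continuous. This is no restriction: by a theorem of Serre, every finite index subgroup of a finitely generated pro-$p$ group is open \cite[Theorem 1.17]{DDMS99}.} $\proP{G}\iso\proP{H}$ gives, for every finite $p$-group $P$,
\begin{equation}\label{homs}
\text{a bijection }\Hom(G,P)\to\Hom(H,P)\text{ which preserves images.}
\end{equation}
This is all we need to know about completions.

That the abstract group $A(\Gamma)$ determines $\Gamma$ is due to Droms \cite{Dro87}, building on \cite{KMNR80}. The proof of the pro-$p$ statement in \cite{KW16} has two stages. It first recovers the cup product $H^1\times H^1\to H^2$ from the completion, and then appeals to Koberda's theorem that this pairing determines the graph \cite{Kob12}. The second stage has been approached in several ways. Koberda argues by induction, analysing the classes of minimal rank; see \cite[Section 2.3]{Kob22}. He and Qiao \cite{HQ21} expand the determinant of an isomorphism of pairings and cancel its terms along maximal blocks of rank one. Mainkar \cite{Mai15} treats the equivalent problem for two-step nilpotent Lie algebras, in characteristic other than 2, using the conjugacy of maximal tori in an algebraic group. For the full profinite completion of a RACG there is also a proof by profinite Bass--Serre theory \cite{CHMV23}.

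Our argument is closest to Mainkar's, with which it shares the key observation that diagonal matrices are symmetries of the pairing defined by a graph. We apply this symmetry to the \emph{target} of a homomorphism. As a result we never compute the cohomology, or a commutator quotient, of either the group or its completion, and the reconstruction of the graph reduces to the fixed point count familiar from proofs of Sylow's theorems. None of the results just listed is used. Two other ideas are borrowed. Comparing structures by counting homomorphisms goes back to Lov\'asz \cite{Lov67}. It is also a classical principle that counts of subspaces over a field of order $q$ become counts of subsets at `$q=1$'; Qiao \cite{Qia24} has applied it to the independent sets of a graph.

\medskip

We now construct the target. Fix a prime $p$ and a graph $\Delta$ with vertex set $\{1,\dots,n\}$. Choose a prime $\ell>\max(n,p)$, and let $k$ be the field of order $q=p^{\ell-1}$. By Fermat's little theorem $\ell$ divides $q-1$, so $k^\times$ contains an element $\zeta$ of order $\ell$. Let $N$ be the set of pairs $(i,j)$ with $i<j$ which are \emph{not} adjacent in $\Delta$, and define a bilinear map
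\[
\beta\colon k^n\times k^n\to k^N,\qquad \beta(a,b)=(a_ib_j)_{(i,j)\in N}.
\]
For distinct standard basis vectors $e_i,e_j$ of $k^n$ we have
\begin{equation}\label{axes}
\beta(e_i,e_j)=\beta(e_j,e_i)\iff i\text{ and }j\text{ are adjacent in }\Delta.
\end{equation}
Since $\beta$ is bilinear, the multiplication
\[
(a,x)(b,y)=\big(a+b,\ x+y+\beta(a,b)\big)
\]
makes $P=k^n\times k^N$ a finite $p$-group. This is a standard construction, the graphical group of the complement of $\Delta$; compare \cite{HQ21,Ros22}. Two elements $(a,x)$ and $(b,y)$ commute exactly when $\beta(a,b)=\beta(b,a)$.

\begin{defn}
A homomorphism $G\to P$ is \emph{spanning} if the projection of its image to $k^n$ spans $k^n$ over $k$. Write $h(G)$ for the number of spanning homomorphisms $G\to P$. For a graph $\Gamma$, write $m(\Gamma,\Delta)$ for the number of bijections $V(\Gamma)\to V(\Delta)$ which send edges to edges.
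\end{defn}

\begin{prop}\label{count}
Let $c=(q-1)^nq^{n|N|}$. For every graph $\Gamma$ with $n$ vertices, $h(A(\Gamma))/c$ is an integer, and
\[
h(A(\Gamma))/c\equiv m(\Gamma,\Delta)\pmod{\ell}.
\]
\end{prop}

\begin{proof}
By the presentation of $A(\Gamma)$, a spanning homomorphism is a choice of elements $(a_v,x_v)\in P$, one for each $v\in V(\Gamma)$, such that
\begin{itemize}
\item[(i)] the $n$ vectors $a_v$ form a basis of $k^n$; and
\item[(ii)] $\beta(a_v,a_w)=\beta(a_w,a_v)$ for every edge $\{v,w\}$ of $\Gamma$.
\end{itemize}
These conditions depend only on the lines $ka_v$. Let $X$ be the set of indexed families of lines $(ka_v)_{v\in V(\Gamma)}$ which satisfy them. Given such a family, there are $q-1$ choices for each $a_v$ and $q^{|N|}$ choices for each $x_v$. Hence $h(A(\Gamma))=c\,|X|$.

Let $D=\diag(\zeta,\zeta^2,\dots,\zeta^n)$. For all $a,b\in k^n$, the $(i,j)$ coordinate of $\beta(Da,Db)$ is $\zeta^{i+j}$ times that of $\beta(a,b)$. So $D$ preserves (ii) as well as (i), and therefore permutes $X$. As $D^\ell=1$ and $\ell$ is prime, every orbit has size $1$ or $\ell$. Thus $|X|$ is congruent modulo $\ell$ to the number of fixed points.

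The eigenvalues of $D$ are distinct because $\ell>n$, so the lines fixed by $D$ are precisely the coordinate axes. The fixed points are therefore the members of $X$ of the form $(ke_{\sigma(v)})_{v\in V(\Gamma)}$, for a map $\sigma\colon V(\Gamma)\to V(\Delta)$. For such a family, (i) says that $\sigma$ is a bijection, and then by \eqref{axes} condition (ii) says that $\sigma$ sends edges to edges. So there are $m(\Gamma,\Delta)$ fixed points.
\end{proof}

\begin{rmk}
For example, let $\Delta$ consist of two isolated vertices, so that $P$ is the Heisenberg group over $k$. If $\Gamma=\Delta$ then $X$ is the set of ordered pairs of distinct lines in $k^2$, and $|X|=(q+1)q\equiv2\pmod\ell$. If $\Gamma$ is an edge then $X$ is empty.
\end{rmk}

The rigidity of RAAGs follows at once.

\begin{theorem}[Kropholler--Wilkes \cite{KW16}]\label{RAAG}
For any prime $p$, two graphs $\Gamma$ and $\Delta$ are isomorphic if and only if $\proP{A(\Gamma)}\iso\proP{A(\Delta)}$.
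\end{theorem}

\begin{proof}
Isomorphic graphs clearly give isomorphic completions. Conversely, suppose that the completions are isomorphic. Since $|\Hom(A(\Gamma),\Z/p)|=p^{|V(\Gamma)|}$, and likewise for $\Delta$, the graphs have the same number $n$ of vertices by \eqref{homs}. Construct $P$ from $\Delta$ as above. Whether a homomorphism is spanning depends only on its image, so \eqref{homs} gives $h(A(\Gamma))=h(A(\Delta))$. Dividing by $c$ and applying Proposition \ref{count} to both graphs, we find
\[
m(\Gamma,\Delta)\equiv m(\Delta,\Delta)=|\Aut(\Delta)|\pmod\ell.
\]
Now $|\Aut(\Delta)|$ divides $n!$, which is prime to $\ell$. Hence $m(\Gamma,\Delta)\neq0$, and some bijection $\sigma\colon V(\Gamma)\to V(\Delta)$ sends edges to edges. In particular $|E(\Gamma)|\leq|E(\Delta)|$. Exchanging the roles of the graphs gives the reverse inequality, so $\sigma$ is an isomorphism.
\end{proof}

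For RACGs the same count applies, with one more relation to check.

\begin{theorem}[Kropholler--Wilkes \cite{KW16}]\label{RACG}
Two graphs $\Gamma$ and $\Delta$ are isomorphic if and only if $\proP[2]{C(\Gamma)}\iso\proP[2]{C(\Delta)}$.
\end{theorem}

\begin{proof}
Take $p=2$, so that $(a,x)^2=(0,\beta(a,a))$ in $P$. Replacing $A(\Gamma)$ by $C(\Gamma)$ in the proof of Proposition \ref{count} therefore adds the condition
\begin{itemize}
\item[(iii)] $\beta(a_v,a_v)=0$ for every $v\in V(\Gamma)$.
\end{itemize}
Like (ii), this depends only on the lines $ka_v$ and is preserved by $D$. It excludes none of the fixed points, since $\beta(e_i,e_i)=0$ for all $i$. So Proposition \ref{count} holds for $C(\Gamma)$ too. As $|\Hom(C(\Gamma),\Z/2)|=2^{|V(\Gamma)|}$, the proof of Theorem \ref{RAAG} now applies word for word with $C$ in place of $A$.
\end{proof}

\begin{rmk}
The bijections \eqref{homs} also exist when $G$ and $H$ are isomorphic, or have isomorphic profinite completions. The argument therefore proves the profinite versions of both theorems, and Droms' original theorem, as well.
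\end{rmk}

\end{document}
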